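\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{A Short Proof of the FPTAS for Four-Colorings of Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Lu, Yang, Zhang and Zhu proved that the number of proper
  $4$-colorings of a graph of maximum degree $3$ has a deterministic
  fully polynomial-time approximation scheme (FPTAS). Their proof rests
  on a numerically designed potential function, a long case analysis
  and computer verification. We give a short, self-contained proof that
  can be checked by hand. The algorithm removes a vertex together with
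  its neighbors and recursively computes intervals that contain ratios
  of numbers of colorings. The only a priori bound we use is that these
  ratios lie between $1/2$ and $2$. An explicit coupling on a
  $4\times4$ table shows that every step multiplies the error by at
  most $60/61$.
\end{abstract}

\section{Introduction}

Counting the proper $q$-colorings of a graph of maximum degree $\Delta$
is a basic test case for approximate counting. The exact problem is
$\#\mathbf{P}$-hard for all $q,\Delta\ge3$~\cite{BDGJ}. Efficient
approximation is conjectured to be possible whenever $q\ge\Delta+1$,
which is the uniqueness range on the $\Delta$-regular tree~\cite{Jon}.

Randomized algorithms come from Markov chains. Jerrum~\cite{Jer} treated
$q>2\Delta$, Vigoda~\cite{Vig} treated $q>\frac{11}{6}\Delta$, and Bubley
et al.~\cite{BDGJ} treated $q=5$, $\Delta=3$. A recent preprint of
Mizgerd~\cite{Miz} proves rapid mixing of the Glauber dynamics for all
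$q\ge\Delta+2$, and reports an independent proof by Shi and Shao. With
$\Delta+1$ colors this chain can be frozen.

Known deterministic algorithms for general $\Delta$ need more colors.
Gamarnik and Katz~\cite{GK} used correlation decay, and Lu and
Yin~\cite{LY} brought that method to $q\ge2.581\Delta+1$. Zero-freeness
gives $q\ge2\Delta$~\cite{LSS} and slightly less~\cite{BBR}. Chen, Feng,
Guo, Zhang and Zou~\cite{CFGZZ} reached $q\ge(\frac{11}{6}-\eps_0)\Delta$
with $\eps_0\approx10^{-5}$. For $\Delta=3$, each of these bounds requires
at least six colors. In that case Lu, Yang, Zhang and Zhu~\cite{LYZZ}
attained the conjectured bound of four. We know of no other proof of
their theorem.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{LYZZ}.

\begin{theorem}\label{thm:main}
  There is a deterministic algorithm that, given an $n$-vertex graph of
  maximum degree at most three and $0<\eps<1$, approximates its number
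  of proper $4$-colorings within a factor $1\pm\eps$ in time
  $\mathrm{poly}(n,1/\eps)$.
\end{theorem}

Like the original proof, ours also covers list-colorings with lists
$L(v)\subseteq\{1,2,3,4\}$ of size at least $\deg(v)+1$. It does without
three parts of the original.
\begin{itemize}
\item There is no potential function to design. We measure relative
  error.
\item There are no refined bounds on marginals, and no classification of
  the configurations in which a marginal equals $0$ or $\frac12$.
\item There is no computer verification, whereas \cite{LYZZ} checks nine
  multivariate inequalities with \emph{Mathematica}.
\end{itemize}
None of the results cited in this paper is used in the proof. We make no
attempt to optimize the exponent of the running time.

\subsection{Our Techniques}

We estimate how the number of colorings changes when a vertex $v$ is
denied color $a$ instead of color $b$. In our recursion $v$ has at most
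two neighbors. The rest of the graph affects the answer only through a
table $W$, of size at most $4\times4$, which counts the outward extensions
of each coloring of these neighbors. The quotient of two entries of $W$ is
a product of ratios of the original kind, one for each outgoing edge on
which the two colorings differ.

The algorithm computes an interval for every such quotient and returns the
range of answers over all tables that fit these intervals. Thus the
analysis only has to compare two actual tables, and never meets estimates
that are inconsistent with each other. The contraction rate is then at
most the expected number of outgoing edges that disagree under a coupling
of two distributions on the table. These distributions are at total
variation distance at most $\frac13$, and there are at most four outgoing
edges. This gives the rate $\frac43$. Two observations bring it below one.
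Some weight always lies on entries that do not distinguish $a$ from $b$,
and some of the discrepancy can be removed by recoloring just one
neighbor.

Several ingredients appear in earlier work. Changing a boundary condition
one edge at a time is standard~\cite{GMP,GK}. Lu et al.~\cite{LYZZ}
observed that the vertex reached by the recursion has a spare color, and
that one gains by keeping relations among variables across two levels. A
recursion of constant-size linear programs, analyzed by coupling, is due
to Chen et al.~\cite{CFGZZ}, who build on Moitra~\cite{Moi}. The closest
algorithm to ours is that of Li and Yang~\cite{LiY}. They enclose the
marginal distribution of a vertex or block in a polytope defined by ratio
constraints, and solve linear-fractional programs over it. Our algorithm
is a version of this scheme. For colorings, their analysis gives a
coefficient $1/(s-1)$ per edge when marginals are at most $1/s$. Here
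$s=2$, so this gives no contraction. What we add is the choice of block
and the coupling of Lemma~\ref{lem:coupling}, whose cost counts
disagreements as in path coupling~\cite{BD}.

\section{Preliminaries and the Block Recursion}\label{sec:prelim}

\paragraph{List coloring and ratios}
Graphs are finite and simple, and $[4]=\{1,2,3,4\}$. An \emph{instance}
$(G,L)$ is a graph $G=(V,E)$ with lists $L(v)\subseteq[4]$ such that
$|L(v)|\ge\deg_G(v)+1$ for all $v\in V$. A \emph{coloring} of it is a
proper coloring $c$ with $c(v)\in L(v)$ for all $v$. Let $Z(G,L)$ be the
number of colorings. It is positive, by greedy coloring, and equals $1$
if $V$ is empty.

\begin{definition}
  A \textbf{query} $Q=(G,L,v,a,b)$ consists of an instance $(G,L)$, a
  vertex $v$ with $|L(v)|\ge\deg_G(v)+2$, and distinct colors
  $a,b\in[4]$, not necessarily in $L(v)$. Its \textbf{value} is
  \[
    R(Q)=\frac{\#\{\text{colorings $c$ of $(G,L)$ with $c(v)\ne a$}\}}
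              {\#\{\text{colorings $c$ of $(G,L)$ with $c(v)\ne b$}\}}.
  \]
\end{definition}

Both counts are positive, because deleting a color from $L(v)$ leaves an
instance.

Let $(G,L)$ be an instance and $U\subseteq V$. Call an edge $uy$
\emph{outgoing} if $u\in U$ and $y\notin U$, and let $d_u$ be the number
of outgoing edges at $u$. For $\sigma\in[4]^U$, let $Z^\sigma$ be the
number of colorings $c$ of $(G-U,L)$ with $c(y)\ne\sigma(u)$ for every
outgoing edge $uy$. For $\sigma,\tau\in[4]^U$ put
\[
  d(\sigma,\tau)=\sum_{u\in U:\ \sigma(u)\ne\tau(u)}d_u .
\]

\begin{lemma}\label{lem:telescope}
  The number $Z^\sigma$ counts the colorings of an instance on $G-U$,
  and $Z^\sigma/Z^\tau$ is the product of the values of $d(\sigma,\tau)$
  queries on $G-U$. The instance and the queries can be constructed in
  polynomial time.
\end{lemma}
\begin{proof}
  Given any labeling $\xi$ of the outgoing edges by colors, obtain
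  $L^\xi(y)$ from $L(y)$ by deleting the labels of the outgoing edges at
  $y$. No vertex loses more colors than edges, so $(G-U,L^\xi)$ is an
  instance. For the labeling $uy\mapsto\sigma(u)$ it has $Z^\sigma$
  colorings.

  The labelings given by $\sigma$ and $\tau$ differ on $d(\sigma,\tau)$
  edges. Change these labels one at a time. Suppose that one step turns
  $\xi$ into $\xi'$ by changing the label of $uy$ from $a$ to $b$. Let
  $L'$ be the lists obtained by deleting the labels of all outgoing edges
  other than $uy$. The vertex $y$ loses the edge $uy$ but no color for
  it, so $|L'(y)|\ge\deg_{G-U}(y)+2$. Hence $(G-U,L',y,a,b)$ is a query,
  and its value is $Z(G-U,L^\xi)/Z(G-U,L^{\xi'})$. The product over all
  steps telescopes.
\end{proof}

The usual self-reduction now reduces counting to queries.

\begin{lemma}\label{lem:reduction}
  Suppose that, for $0<\delta<1$, the value of any query on at most $n$
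  vertices can be approximated deterministically within a factor
  $e^{\pm\delta}$ in time $\mathrm{poly}(n,1/\delta)$. Then there is an
  FPTAS for $Z(G,L)$ on all instances.
\end{lemma}
\begin{proof}
  Pick a vertex $v$ and a color $i\in L(v)$, and take $U=\{v\}$. Then
  \[
    Z(G,L)=Z^i\cdot\sum_{j\in L(v)}\frac{Z^j}{Z^i}.
  \]
  By Lemma~\ref{lem:telescope}, each summand is a product of at most
  three query values, so we can approximate the sum within
  $e^{\pm3\delta}$. The factor $Z^i$ counts the colorings of an instance
  with one vertex fewer, and we continue with that instance. With
  $\delta=\eps/(6n)$, the total error factor lies in
  $[e^{-\eps/2},e^{\eps/2}]\subseteq[1-\eps,1+\eps]$.
\end{proof}

\paragraph{Recursion}
Fix a query $Q=(G,L,v,a,b)$ and let $U$ be the set of neighbors of $v$, so
$|U|\le2$. From now on, $Z^\sigma$, $d_u$ and $d(\sigma,\tau)$ refer to the
set $U$ in the instance $(G-v,L)$. Thus $d_u\le2$ is the number of
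neighbors of $u$ outside $U\cup\{v\}$.

Let $\Omega$ be the set of colorings of $(G[U],L)$, so $1\le|\Omega|\le16$.
For $\sigma\in\Omega$ and $i\in\{a,b\}$, let
\[
  m_i(\sigma)=\bigl|L(v)\setminus(\sigma(U)\cup\{i\})\bigr|
\]
be the number of colors other than $i$ that remain available at $v$. Since
$|L(v)\setminus\sigma(U)|\ge2$,
\begin{equation}\label{eq:m}
  m_a,m_b\ge1\quad\text{and}\quad|m_a-m_b|\le1,
  \qquad\text{so}\qquad \tfrac12\le m_a/m_b\le2 .
\end{equation}
For a table of positive weights $W=(W_\sigma)_{\sigma\in\Omega}$, define
\[
  S_i(W)=\sum_{\sigma\in\Omega}m_i(\sigma)W_\sigma,
  \qquad F(W)=\frac{S_a(W)}{S_b(W)}.
\]
Exactly $m_i(\sigma)Z^\sigma$ colorings of $(G,L)$ agree with $\sigma$ on
$U$ and avoid $i$ at $v$. Therefore
\begin{equation}\label{eq:recursion}
  R(Q)=F\bigl((Z^\sigma)_{\sigma\in\Omega}\bigr).
\end{equation}
Scaling $W$ does not change $F(W)$. So \eqref{eq:recursion} and
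Lemma~\ref{lem:telescope} express $R(Q)$ through the values of smaller
queries.

\section{Algorithm}

The procedure $I(Q,D)$ follows this recursion to depth $D$ and returns an
interval. Intervals are multiplied endpoint by endpoint, and the empty
product is $[1,1]$.

\medskip
\begin{algorithm}[H]
  \caption{The interval $I(Q,D)$ for a query $Q$ and an integer $D\ge0$}
  \If{$D=0$}{\Return{$[\frac12,2]$}\;}
  \For{$(\sigma,\tau)\in\Omega\times\Omega$}{
    write $Z^\sigma/Z^\tau=\prod_{j=1}^{d(\sigma,\tau)}R(Q_j)$ by
    Lemma~\ref{lem:telescope}\;
    $[\ell_{\sigma\tau},r_{\sigma\tau}]\gets
      \prod_{j=1}^{d(\sigma,\tau)}I(Q_j,D-1)$\;
  }
  $\mathcal P\gets\bigl\{W\in\mathbb R_{\ge0}^{\Omega}:\
    \sum_\sigma W_\sigma=1,\ \
    \ell_{\sigma\tau}W_\tau\le W_\sigma\le r_{\sigma\tau}W_\tau
    \text{ for all }\sigma,\tau\bigr\}$\;
  \Return{$[\min_{\mathcal P}F,\ \max_{\mathcal P}F]$}\;
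\end{algorithm}
\medskip

In Section~\ref{sec:proofmain} we deduce the following guarantee.

\begin{lemma}\label{lem:approx}
  Let $Q$ be a query on at most $n$ vertices, let $0<\delta<1$, and let
  $D=\lceil61\log_2(2/\delta)\rceil$. Then $I(Q,D)$ can be computed in
  time $\mathrm{poly}(n,1/\delta)$, and its endpoints are within a factor
  $e^{\pm\delta}$ of $R(Q)$.
\end{lemma}

\section{Bounds}

We first check that the intervals are correct, and record the one property
of the tables in $\mathcal P$ that the coupling will need.

\begin{definition}
  A table $W$ is \textbf{tame} if
  $0<W_\sigma\le2^{d(\sigma,\tau)}W_\tau$ for all $\sigma,\tau\in\Omega$.
\end{definition}

\begin{proposition}\label{prop:valid}
  The interval $I(Q,D)$ is well defined, and
  $R(Q)\in I(Q,D)\subseteq[\frac12,2]$. If $D\ge1$, every
  $W\in\mathcal P$ is tame.
\end{proposition}
\begin{proof}
  By \eqref{eq:m}, $F$ takes values in $[\frac12,2]$. With
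  \eqref{eq:recursion}, this settles $D=0$. For $D\ge1$, induction gives
  $\ell_{\sigma\tau}\le Z^\sigma/Z^\tau\le r_{\sigma\tau}\le
  2^{d(\sigma,\tau)}$. Thus every $W\in\mathcal P$ satisfies
  $W_\sigma\le2^{d(\sigma,\tau)}W_\tau$. Some entry of $W$ is positive, so
  all are, and $W$ is tame. The compact set $\mathcal P$ contains a
  multiple of $(Z^\sigma)_{\sigma\in\Omega}$, at which $F$ equals $R(Q)$.
\end{proof}

A positive table $W$ defines two probability distributions on $\Omega$:
\[
  \nu_i(\sigma)=\frac{m_i(\sigma)W_\sigma}{S_i},
  \qquad\text{where } S_i=S_i(W),\quad i\in\{a,b\}.
\]
The next proposition bounds their difference. In particular, their total
variation distance is at most $\frac13$. This is the constant familiar
from Birkhoff's contraction theorem~\cite{Bir}, but we need a form that
leaves room for improvement. We write $W(X)=\sum_{\sigma\in X}W_\sigma$.

\begin{proposition}\label{prop:surplus}
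  Let $W$ be a positive table with $S_a\ge S_b$, and put
  \[
    X=\{\sigma\in\Omega: m_a(\sigma)>m_b(\sigma)\},\qquad
    \gamma=\frac2{S_a}-\frac1{S_b},\qquad M=2S_a-S_b .
  \]
  Then
  \begin{enumerate}
  \item[(1)] $\nu_a(\sigma)\le\nu_b(\sigma)$ for $\sigma\notin X$, and
    $\nu_a(\sigma)-\nu_b(\sigma)\le\gamma W_\sigma$ for $\sigma\in X$;
  \item[(2)] $0\le\gamma\le1/M$;
  \item[(3)] $M\ge3W(X)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) The first claim follows from $S_a\ge S_b$. On $X$ we have
  $m_a=m_b+1$, so
  \[
    \frac{m_a}{S_a}-\frac{m_b}{S_b}
    =\gamma-(m_b-1)\Bigl(\frac1{S_b}-\frac1{S_a}\Bigr)\le\gamma .
  \]

  (2) We have $\gamma\ge0$ because $S_a\le2S_b$. Also $M\ge S_a>0$ and
  $\gamma M=5-2\bigl(\frac{S_a}{S_b}+\frac{S_b}{S_a}\bigr)\le1$.

  (3) In $M=\sum_\sigma(2m_a(\sigma)-m_b(\sigma))W_\sigma$, every
  coefficient is nonnegative by \eqref{eq:m}. On $X$ the coefficient is
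  $m_b(\sigma)+2\ge3$.
\end{proof}

\section{Correlation Decay}

Define the \emph{width} of an interval $[\ell,r]$ of positive numbers to be
$\ln(r/\ell)$, and let $\lambda=\frac{60}{61}$.

\begin{theorem}\label{thm:cd}
  For every query $Q$ and every $D\ge0$, the width of $I(Q,D)$ is at most
  $\lambda^D\ln4$.
\end{theorem}

The induction step rests on the following lemma.

\begin{lemma}\label{lem:coupling}
  For every query and every tame table $W$, there is a coupling
  $(\sigma,\tau)$ of $\nu_a$ and $\nu_b$ with
  $\E[d(\sigma,\tau)]\le\lambda$.
\end{lemma}

The lemma is symmetric in $a$ and $b$. We may therefore assume
$S_a\ge S_b$ and use the notation of Proposition~\ref{prop:surplus}.

We describe a coupling as a way of moving the mass of $\nu_a$ onto $\nu_b$,
where moving a unit from $\sigma$ to $\tau$ costs $d(\sigma,\tau)$. The
common mass $\min(\nu_a,\nu_b)$ stays in place. The \emph{surplus}
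$(\nu_a-\nu_b)_+$ is moved to fill the \emph{deficit} $(\nu_b-\nu_a)_+$.
The two have the same total, so any partial way of doing this can be
completed.

Let $k=\sum_{u\in U}d_u\le4$ be the number of outgoing edges. No move costs
more than $k$ per unit, and the total surplus is at most
$\gamma W(X)\le W(X)/M$. So every coupling of this kind satisfies
\begin{equation}\label{eq:crude}
  \E[d(\sigma,\tau)]\le k\cdot\frac{W(X)}{M}\le\frac k3 .
\end{equation}
This proves the lemma for $k\le2$.

Suppose that $k\ge3$. Then $U=\{u,w\}$ with, say, $d_u=2$. Since $v$ has
degree two, $L(v)=[4]$. The vertex $u$ is adjacent to $v$ and to two
vertices outside $U\cup\{v\}$. Hence $L(u)=[4]$, and $u$ is not adjacent to
$w$. It follows that $\Omega=[4]\times L(w)$.

Rename the colors so that $a=1$ and $b=2$. Write $ij$ for the coloring
$u\mapsto i$, $w\mapsto j$, and place it in row $i$ and column $j$. Then
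\begin{equation}\label{eq:table}
  m_1=\begin{pmatrix}3&2&2&2\\2&2&1&1\\2&1&2&1\\2&1&1&2\end{pmatrix},\qquad
  m_2=\begin{pmatrix}2&2&1&1\\2&3&2&2\\1&2&2&1\\1&2&1&2\end{pmatrix},\qquad
  2m_1-m_2=\begin{pmatrix}
    \mathbf4&2&\mathbf3&\mathbf3\\2&1&0&0\\
    \mathbf3&0&2&1\\\mathbf3&0&1&2\end{pmatrix},
\end{equation}
where only the columns $j\in L(w)$ are present. The last matrix lists the
coefficients of $M$, and its bold entries mark $X$. Since $W$ is tame, two
entries of $W$ in the same row or column differ by a factor of at most $4$.

\subsection{$k=3$}

We compare $M$ with $W(X)$ column by column.
\begin{itemize}
\item In column $1$ we have $2W_{21}\ge\frac14(W_{31}+W_{41})$. So this
  column contributes at least $\frac{13}4(W_{11}+W_{31}+W_{41})$ to $M$.
\item Column $2$ does not meet $X$.
\item Column $j\in\{3,4\}$ contributes at least
  $3W_{1j}+2W_{jj}\ge\frac72W_{1j}$ to $M$.
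\end{itemize}
Summing over the columns that are present gives $M\ge\frac{13}4W(X)$. By
\eqref{eq:crude}, the cost is at most $\frac{12}{13}<\lambda$.

\subsection{$k=4$}

Now $d_w=2$ as well, so all four columns are present. Let
$Y=\{13,14,31,41\}$ and $p=W(Y)$. Thus $X=Y\cup\{11\}$.

\paragraph{A lower bound on $M$.}
Consider the three pairs $\{12,21\}$, $\{33,44\}$ and $\{34,43\}$. In each
pair, one entry shares a row or column with two elements of $Y$, and the
other entry does so with the remaining two. Each pair therefore has weight
at least $p/8$. By \eqref{eq:table},
\begin{equation}\label{eq:M}
  M\ge4W_{11}+3p+(2+2+1)\frac p8=4W_{11}+\frac{29}8p .
\end{equation}
Moreover, each of the four elements of $Y$ shares a row or column with
$11$, so $W_{11}\le p$.

\paragraph{The coupling.}
For $\sigma\in Y$, obtain $\sigma'$ by replacing color $1$ with color $2$.
The four colorings $\sigma'$ are distinct, and $d(\sigma,\sigma')=2$. The
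pair $(m_1,m_2)$ equals $(2,1)$ at $\sigma$ and $(1,2)$ at $\sigma'$. So
the surplus at $\sigma$ is exactly $\gamma W_\sigma$. Since $S_1\ge S_2$,
the deficit at $\sigma'$ is
\[
  \Bigl(\frac2{S_2}-\frac1{S_1}\Bigr)W_{\sigma'}
  \ge\gamma W_{\sigma'}\ge\tfrac14\gamma W_\sigma .
\]
We can thus move a quarter of the surplus at each $\sigma\in Y$ to
$\sigma'$, at cost $2$ per unit. Move all remaining surplus arbitrarily, at
cost at most $4$ per unit. This includes the surplus at $11$, which is at
most $\gamma W_{11}$. Using $\gamma\le1/M$, then \eqref{eq:M}, and then
$W_{11}\le p$, we obtain
\[
  \E[d(\sigma,\tau)]
  \le\gamma\Bigl(2\cdot\frac p4+4\cdot\frac{3p}4+4W_{11}\Bigr)
  \le\frac{28p+32W_{11}}{29p+32W_{11}}
  =1-\frac{p}{29p+32W_{11}}\le\frac{60}{61}.
\]
Lemma~\ref{lem:coupling} is now proved in all cases.\qed

\subsection{Proof of Theorem~\ref{thm:cd}}

\begin{proof}
  The interval $[\frac12,2]$ has width $\ln4$. Let $D\ge1$, and suppose
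  that all intervals of depth $D-1$ have width at most
  $\eta=\lambda^{D-1}\ln4$. Widths add under multiplication, so
  $[\ell_{\sigma\tau},r_{\sigma\tau}]$ has width at most
  $\eta\,d(\sigma,\tau)$.

  Take $A,B\in\mathcal P$ and put $h(\sigma)=\ln(B_\sigma/A_\sigma)$. Both
  $A_\sigma/A_\tau$ and $B_\sigma/B_\tau$ lie in
  $[\ell_{\sigma\tau},r_{\sigma\tau}]$. Hence
  \[
    |h(\sigma)-h(\tau)|\le\eta\,d(\sigma,\tau)
    \qquad\text{for all }\sigma,\tau\in\Omega .
  \]
  For $0\le t\le1$, let
  $W^{(t)}_\sigma=A_\sigma^{1-t}B_\sigma^{t}=A_\sigma e^{th(\sigma)}$. The
  tables $A$ and $B$ are tame by Proposition~\ref{prop:valid}, and
  geometric means preserve the defining inequalities. So $W^{(t)}$ is
  tame. Let $\nu_a,\nu_b$ be the distributions of $W^{(t)}$, coupled as in
  Lemma~\ref{lem:coupling}. Since
  $\frac{\mathrm d}{\mathrm dt}\ln S_i(W^{(t)})=\E_{\nu_i}[h]$, we have
  \[
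    \Bigl|\frac{\mathrm d}{\mathrm dt}\ln F(W^{(t)})\Bigr|
    =\bigl|\E[h(\sigma)-h(\tau)]\bigr|
    \le\eta\,\E[d(\sigma,\tau)]\le\lambda\eta .
  \]
  Integrating over $t$ gives $|\ln F(B)-\ln F(A)|\le\lambda\eta$. As $A$
  and $B$ were arbitrary, $I(Q,D)$ has width at most
  $\lambda\eta=\lambda^D\ln4$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proofmain}

It remains to bound the running time.

\begin{lemma}\label{lem:time}
  There is an absolute constant $C$ such that, for a query $Q$ on at most
  $n$ vertices, $I(Q,D)$ has rational endpoints and can be computed
  exactly with $C^D\,\mathrm{poly}(n)$ bit operations.
\end{lemma}
\begin{proof}
  Each call makes at most $4\cdot16^2$ recursive calls, whose queries are
  constructed in time $\mathrm{poly}(n)$. The polytope $\mathcal P$ has at
  most $16$ variables and a bounded number of constraints. The function
  $F$ is a quotient of linear forms that are positive on $\mathcal P$, so
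  it attains its extrema at vertices. We list the vertices by Cramer's
  rule. In this way, the endpoints of $I(Q,D)$ are obtained from those of
  the recursive calls by a bounded number of rational operations and
  comparisons. Bit lengths therefore grow by at most a constant factor per
  level. Both the number of calls and the length of every number are
  $2^{O(D)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
  By Proposition~\ref{prop:valid}, $I(Q,D)$ contains $R(Q)$. By
  Theorem~\ref{thm:cd}, its width is at most
  $\lambda^D\ln4\le2e^{-D/61}\le\delta$. Since $D=O(\log(2/\delta))$,
  Lemma~\ref{lem:time} bounds the running time by
  $\mathrm{poly}(n,1/\delta)$.
\end{proof}

Lemmas~\ref{lem:approx} and~\ref{lem:reduction} give an FPTAS for $Z(G,L)$
on all instances. A graph of maximum degree at most three, with every list
equal to $[4]$, is an instance. This proves Theorem~\ref{thm:main}.\qed

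\end{document}
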